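\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\cstar}{\textrm{C}$^*$}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The classification of rigid limits of digraph algebras}
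\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper classifies, up to star-extendible isomorphism, the unions $\sA_0$ and the closed unions $\sA$ of towers
\[ A_1\subseteq A_2\subseteq A_3\subseteq\cdots \]
in which the inclusions are rigid and each $A_k$ is a direct sum of digraph algebras with a fixed, but arbitrary, connected reduced digraph $H$. Donsig and Power~\cite{DP99} treated the case in which $H$ is a $2n$-cycle with $n\ge3$. The general classification, Theorem~\ref{thm:main}, uses a scaled ordered module over the group ring of $\Aut H$, together with finitely many explicit operations on such modules, which come from what we call twists.

For cycles we prove more. Theorem~\ref{thm:cycle} shows that, for every $n\ge2$, two towers whose limits are isomorphic merely as complex algebras can be intertwined by rigid embeddings. Thus both the restriction $n\ge3$ and the hypothesis of star-extendibility can be removed from the main theorem of~\cite{DP99}.

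Recall that a digraph algebra is an algebra of matrices containing the diagonal matrices, and that its reduced digraph is the partially ordered set which records its block structure. An embedding is regular if it is a direct sum of multiplicity one embeddings, and rigid if each of these induces an isomorphism of reduced digraphs. The difficulty is that an isomorphism of limits need not come from regular embeddings, as was discovered for $4$-cycles in~\cite{DP96}. We show that for rigid towers every star-extendible isomorphism can be approximated by embeddings built from a finite list of irreducible ones.

Rigid $4$-cycle systems were classified up to regular isomorphism in~\cite{DP97}. Power classified their locally finite algebras, and their operator algebras in the odd case~\cite{PowRel}; see also~\cite[Section~7]{PowAFA}. The even case for operator algebras is recorded as outstanding in~\cite{DP99}, and we know of no later solution. The module used here is a case of Power's Grothendieck group and dimension module invariants~\cite{PowGro,PowAFA}. Algebraic isomorphisms of triangular limit algebras are studied in~\cite{DHK,DPitts}.

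Twists cannot be left out of the general theorem. Haworth and Power~\cite{HP}, following~\cite{PowBook}, ask whether any two standard regular masas of a limit algebra are conjugate by a star-extendible automorphism, so that the spectrum is an invariant of the algebra. Example~\ref{ex:square} shows that the answer is no, for both algebraic and closed limits.

Several ideas come from outside the subject. The matrices of projections which describe embeddings are the quantum homomorphisms and quantum isomorphisms of~\cite{MR,AMRSSV}, and Example~\ref{ex:square} adapts the magic square construction of~\cite{AMRSSV}. The link between quantum isomorphisms and projective representations of groups of automorphisms, which underlies Lemmas~\ref{lma:finite} and~\ref{lma:twist}, is due to Musto, Reutter and Verdon~\cite{MRV}. There is a parallel phenomenon for group-subgroup subfactors~\cite{KS,Izumi}, and the groups in Example~\ref{ex:star} are those of Kodiyalam and Sunder. We prove what we need from these sources.

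\textbf{Organisation}.
Section~2 describes the embeddings between digraph algebras and introduces twists. Section~3 passes from an isomorphism of closed limits to an exact intertwining. The invariants and the general classification are in Section~4, and algebraic isomorphisms of cycle limits are treated in Section~5. We close with two examples.

\section{Towers of digraph algebras}

Throughout, $H$ and $H'$ are finite connected partially ordered sets with automorphism groups $\Gamma$ and $\Gamma'$. Maps between such sets are written on the right. We use $u,v,w$ for vertices of $H$ and $i,j$ for vertices of $H'$. The $2n$-cycle $D_{2n}$ has $n$ minimal and $n$ maximal vertices, which alternate round a $2n$-gon.

An \textsl{$H$-algebra} is an algebra $A=\sum_{u\le v}p_uB(\sH)p_v$, where $\sH$ is a finite dimensional Hilbert space and the $p_v$, $v\in H$, are nonzero projections with sum $1$. Since $H$ is connected, $C^*(A)=B(\sH)$. We fix a vertex $o$ and rank one matrix units $e_{uv}\in B(\sH)$ with $e_{vv}\le p_v$. A homomorphism $A\to A'$ is \textsl{star-extendible} if it extends to a $*$-homomorphism of the generated \cstar-algebras, which we denote by the same letter. \textsl{Inner conjugacy} is conjugacy by a unitary in $A'\cap A'^*$.

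\begin{defn}
A \textsl{quantum homomorphism} from $H$ to $H'$ is a matrix $P=(P_{vi})$ of projections in a unital \cstar-algebra such that each row has sum $1$ and
\[ P_{ui}P_{vj}=0\quad\text{whenever } u\le v \text{ and } i\not\le j. \]
It is a \textsl{quantum isomorphism} if the transposed matrix is a quantum homomorphism from $H'$ to $H$.
\end{defn}

Let $V(H,H')$ be the set of unitary equivalence classes of quantum homomorphisms on finite dimensional Hilbert spaces. Under direct sum it is the free abelian monoid on the irreducible classes. The formula
\[ (PP')_{vw}=\sum_iP_{vi}\otimes P'_{iw} \]
defines an associative, biadditive composition. The one dimensional classes are the order preserving maps. We call a class \textsl{rigid} if it is a sum of order isomorphisms, so the rigid classes in $V(H,H)$ form the semiring $\bZ_+\Gamma$.

\begin{lma}\label{lma:sig}
Let $A$ be an $H$-algebra and $A'$ an $H'$-algebra, with projections $p_v$ and $q_i$. The inner conjugacy classes of star-extendible homomorphisms $\phi:A\to A'$ correspond bijectively to the classes $P\in V(H,H')$ with
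\begin{equation}\label{eq:size}
\sum_v\rank p_v\,\rank P_{vi}\le\rank q_i\qquad(i\in H').
\end{equation}
Here $P_{vi}=\phi(e_{ov})q_i\phi(e_{vo})$, acting on the range of $\phi(e_{oo})$. If $\phi$ and $\psi$ correspond to $P$ and $P'$, then $\psi\circ\phi$ corresponds to $PP'$.
\end{lma}

\begin{proof}
Write $\phi(a)=J(a\otimes1)J^*$, where $J:\sH\otimes K\to\sH'$ is an isometry. Each $q_i$ commutes with $\phi(A\cap A^*)$, and in particular with $JJ^*$. Hence $J^*q_iJ=\sum_vp_v\otimes P_{vi}$ for projections $P_{vi}$ on $K$ with row sums $1$. If $a=p_uap_v$, then
\[ q_i\phi(a)q_j=J(a\otimes P_{ui}P_{vj})J^*. \]
So $\phi(A)\subseteq A'$ says exactly that $P$ is a quantum homomorphism. Conversely, given $P$, there is an isometry $J$ taking the range of $\sum_vp_v\otimes P_{vi}$ into that of $q_i$ for all $i$ precisely when \eqref{eq:size} holds. Any two such isometries differ by a block diagonal unitary. The last statement follows on using the isometry $J'(J\otimes1)$ for $\psi\circ\phi$.
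\end{proof}

We call $P$ the \textsl{signature} of $\phi$. The map $K_0\phi$ is given by the matrix $(\rank P_{vi})$. The lemma extends at once to finite direct sums. The signature is then a matrix over $V(H,H')$, composition is matrix multiplication, and \eqref{eq:size} becomes $K_0\phi[1]\le[1]$. A homomorphism is \textsl{regular} if the entries of its signature are sums of one dimensional classes, and \textsl{rigid} if they are rigid. For cycles these are the notions used in~\cite{DP99}.

\subsection{Twists}

The \textsl{conjugate} $\ol P$ of a finite dimensional quantum isomorphism $P$ acts on the conjugate Hilbert space, with entries $\ol P_{iv}=\ol{P_{vi}}$. Conjugation reverses products, and $\ol g=g^{-1}$ for $g\in\Gamma$.

Let $X$ and $X'$ be irreducible quantum isomorphisms from $H$ to $H'$, on finite dimensional spaces $K$ and $K'$. Then $X\ol{X'}$ acts on $B(K',K)$, and its $(u,v)$ entry is the projection $x\mapsto\sum_iX_{ui}xX'_{vi}$. This fixes $x$ if and only if $X_{ui}x=xX'_{vi}$ for all $i$. Since $(gX')_{vi}=X'_{vg,i}$, Schur's lemma gives
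\begin{equation}\label{eq:mult}
\text{the multiplicity of $g\in\Gamma$ in $X\ol{X'}$ is $1$ if $X=gX'$, and is $0$ otherwise.}
\end{equation}

\begin{defn}
An irreducible quantum isomorphism $X\in V(H,H')$ is a \textsl{half twist} if $X\ol X$ is rigid. It is a \textsl{twist} if $\ol XX$ is also rigid.
\end{defn}

Order isomorphisms are the twists of dimension one. It is essential for Section~3 that the next lemma assumes nothing about the dimension of $R$.

\begin{lma}\label{lma:finite}
There are only finitely many half twists from $H$ to $H'$. Moreover, let $P$ be a quantum isomorphism whose entries generate a \cstar-algebra $R$, and suppose that the maps
\[ T_{uv}:R\to R,\qquad T_{uv}(x)=\sum_iP_{ui}xP_{vi}, \]
commute. Then $R$ is finite dimensional, and each irreducible representation of $R$ takes $P$ to a half twist.
\end{lma}

\begin{proof}
The hypothesis on $P$ passes to quotients of $R$, and it holds for every half twist. Suppose first that $R$ acts irreducibly on a Hilbert space $K$.

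The $T_{uv}$ are idempotents, distinct ones in the same row or column have product zero, and each row has sum the identity. Expanding $\prod_v\sum_wT_{vw}$, we find that $R$ is the direct sum, over the permutations $g$ of $H$, of the spaces
\[ R_g=\operatorname{ran}\prod_vT_{v,vg}=\{x\in R:P_{vi}x=xP_{vg,i}\text{ for all }v,i\}. \]
We have $R_gR_h\subseteq R_{gh}$ and $R_g^*=R_{g^{-1}}$, and $R_1=\bC1$ by irreducibility. So each nonzero $R_g$ is spanned by a unitary $U_g$, and these $g$ form a group $L$. Therefore $d=\dim K$ is finite and the $U_g$ are a basis of $B(K)$. The sum $\sum_{i\le j}P_{ui}P_{vj}$ is $1$ if $u\le v$ and is $0$ otherwise. Conjugating it by $U_g$ shows that $L\subseteq\Gamma$. Thus $P\ol P=\sum_{g\in L}g$, and $P$ is a half twist.

Normalise so that $\det U_g=1$. Then $U_gU_h=c(g,h)U_{gh}$ with $c(g,h)^d=1$. There are finitely many possible pairs $(L,c)$. Each determines the family $(U_g)$ up to unitary equivalence, because matching two such bases defines a $*$-isomorphism of matrix algebras. The commutant of row $v$ of $P$ is
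\begin{equation}\label{eq:row}
\operatorname{ran}T_{vv}=\operatorname{span}\{U_g:g\in L,\ vg=v\}.
\end{equation}
The entries of that row are central projections of this algebra, so there are finitely many choices for them. This proves the first assertion.

It follows that a general $R$ has finitely many classes of irreducible representations, all finite dimensional. Their direct sum is faithful.
\end{proof}

To a twist $X$ we attach its dimension $d$ and the groups
\begin{align*}
L&=\{g\in\Gamma:gX=X\},&N&=\{g\in\Gamma:gX\in X\Gamma'\},\\
L'&=\{g'\in\Gamma':Xg'=X\},&N'&=\{g'\in\Gamma':Xg'\in\Gamma X\}.
\end{align*}
For a finite group $S$ we write $\Sigma_S=\sum_{g\in S}g$.

\begin{lma}\label{lma:twist}
Let $X$ be a twist.
\begin{enumerate}
\item $X\ol X=\Sigma_L$ and $\ol XX=\Sigma_{L'}$. In particular $|L|=|L'|=d^2$.
\item The relation $gX=Xg'$ identifies $N/L$ and $N'/L'$ with a single group $Q$.
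\item There is a $Q$-equivariant bijection of orbit spaces $H/L\to H'/L'$ such that $X_{vi}=0$ unless the orbits of $v$ and $i$ correspond.
\item If $d>1$, then $L$ is abelian but not cyclic, and each vertex of $H$ is fixed by a nontrivial element of $L$.
\end{enumerate}
\end{lma}

\begin{proof}
Part (1) follows from \eqref{eq:mult}. Part (2) is Goursat's lemma for the subgroup $\{(g,g'):gX=Xg'\}$ of $\Gamma\times\Gamma'$.

The previous proof, applied to $X$ and $\ol X$, gives two unitary bases $(U_g)_{g\in L}$ and $(U'_{g'})_{g'\in L'}$ of $B(K)$. Conjugation by the first permutes the rows of $X$, and conjugation by the second permutes the columns. So the sum of $X_{vi}$ over $i$ in an $L'$-orbit is a scalar projection. Hence row $v$ is supported in a single $L'$-orbit, which depends only on $vL$. The same holds for columns, and this gives the bijection in (3). It is equivariant because $gX=Xg'$ implies that $X_{vg,ig'}$ and $X_{vi}$ have the same rank.

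The automorphisms $\Ad U_g$ and $\Ad U'_{g'}$ commute, so every $U'_{g'}$ is an eigenvector of every $\Ad U_g$. Thus the $\Ad U_g$ commute with each other, and $L$ is abelian. If $L$ is cyclic then the $U_g$ themselves commute, and $d=1$. Finally, the entries of a row commute, so the algebra \eqref{eq:row} has dimension at least $d$.
\end{proof}

\section{Approximate embeddings}

An \textsl{$H$-tower} is a chain $A_1\subseteq A_2\subseteq\cdots$ of nonzero finite direct sums of $H$-algebras with rigid inclusions, which need not be unital. Put $C_k=C^*(A_k)$ and $D_k=A_k\cap A_k^*$. Let $\sA$, $\sC$, $\sD$ be the closed unions of the $A_k$, $C_k$, $D_k$, and let $\sA_0=\bigcup A_k$. Write $1_k$ for the unit of $A_k$, and $p_v^k$ for the sum of the projections $p_v$ of its summands. For an $H'$-tower $(A_k')$ we use primes, and projections $q_i^k$.

An \textsl{intertwining} of two towers is a sequence of star-extendible embeddings
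\[ A_{m_1}\xrightarrow{\phi_1}A'_{l_1}\xrightarrow{\psi_1}A_{m_2}\xrightarrow{\phi_2}A'_{l_2}\xrightarrow{\psi_2}\cdots, \]
with $m_k,l_k\to\infty$, in which any two consecutive maps compose to the given inclusion.

For $x\in\sC$ define
\begin{equation}\label{eq:EPi}
E(x)=\lim_k\sum_vp_v^kxp_v^k,\qquad\Pi(x)=\lim_k\sum_{u\le v}p_u^kxp_v^k.
\end{equation}
If $x\in C_m$ then, by rigidity, both sequences are constant for $k\ge m$. So the limits exist, and $E$ and $\Pi$ are bounded $\sD$-bimodule projections onto $\sD$ and $\sA$. Since $E(x)=\Pi(\Pi(x)^*)^*$, we have $\sD=\sA\cap\sA^*$.

By \eqref{eq:EPi}, $E$ and $\Pi$ commute with every bounded $\sD$-bimodule map on $\sC$. Commuting idempotents with the same range are equal. Hence two towers with the same closed union $\sA\subseteq\sC$ have the same $E$ and the same $\Pi$. This leads to the main lemma.

\begin{lma}\label{lma:approx}
Suppose that an $H$-tower and an $H'$-tower have the same closed union $\sA\subseteq\sC$, and fix $m$. For large $k$ there are star-extendible embeddings $\phi_k:A_m\to A_k'$ such that $\phi_k(a)\to a$ for all $a\in C_m$, and such that the entries of their signatures are sums of half twists.
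\end{lma}

\begin{proof}
Let $\sM=\prod C_k'/\bigoplus C_k'$, regarded as a subalgebra of $\ell^\infty(\sC)/c_0(\sC)$. It contains $\sC$, as the classes of constant sequences. The classes $q_i$ of the sequences $(q_i^k)_k$ are projections which commute with $\sD$ and whose sum is the unit of $\sM$. Applying $E$ and $\Pi$ termwise, and computing them with the second tower, we get
\begin{equation}\label{eq:seq}
E(x)=\sum_iq_ixq_i,\qquad\Pi(x)=\sum_{i\le j}q_ixq_j\qquad(x\in\sM).
\end{equation}

Fix a summand $A$ of $A_m$, with matrix units $e_{uv}$, and put $e=e_{oo}$. The elements $P_{vi}=e_{ov}q_ie_{vo}$ are projections in $e\sM e$ with row sums $e$, and
\[ P_{ui}P_{vj}=e_{ou}(q_ie_{uv}q_j)e_{vo}. \]
Now $\Pi(e_{uv})$ is $e_{uv}$ if $u\le v$ and is $0$ otherwise. By \eqref{eq:seq}, therefore, $P_{ui}P_{vj}=0$ whenever exactly one of $u\le v$ and $i\le j$ holds. In particular the entries of each column are orthogonal. Adding all the entries gives $|H|\le|H'|$, and equality holds by symmetry. So each column has sum $e$, and $P$ is a quantum isomorphism.

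For $x\in e\sM e$, equation \eqref{eq:seq} gives
\[ T_{uv}(x)=\sum_iP_{ui}xP_{vi}=e_{ou}E(e_{uo}xe_{ov})e_{vo}. \]
Thus $T_{uv}$ is the termwise application of the map $S_{uv}$ on $e\sC e$ defined by the right hand side. We now compute $E$ with the first tower. For $l\ge m$ and $x\in eC_le$,
\[ S_{uv}(x)=\sum_wr_{uw}xr_{vw},\qquad\text{where } r_{vw}=e_{ov}p_w^le_{vo}. \]
The $r_{vw}$ commute, because $A_m\subseteq A_l$ is rigid. So the $S_{uv}$ commute on $e\sC e$, and the $T_{uv}$ commute on $e\sM e$. By Lemma~\ref{lma:finite}, the entries of $P$ generate a finite dimensional algebra $R$.

The algebra generated by $C^*(A)$ and $R$ is isomorphic to $C^*(A)\otimes R$. It contains each $q_ie_{vv}$, and hence $q_i1_A$, since $q_i$ commutes with $D_m$. This holds for every summand $A$. So $C_m$ and the $q_i$ generate a finite dimensional unital \cstar-subalgebra $F$ of $\sM$.

Approximate matrix units are close to exact ones, and close systems of matrix units are conjugate by a unitary close to $1$ (see~\cite[Chapter~III]{Dav}). Hence the inclusion $F\subseteq\sM$ lifts to $*$-homomorphisms $\lambda_k:F\to C_k'$ with $\lambda_k(q_i)=q_i^k$ for large $k$. Let $\phi_k=\lambda_k|_{C_m}$. Then $\phi_k(a)\to a$, so $\phi_k$ is eventually injective. For $a\in A_m$ we have $a=\sum_{i\le j}q_iaq_j$ in $F$, so $\phi_k(a)\in A_k'$. Each entry of the signature of $\phi_k$ is the image of one of the matrices $P$ under a representation of its algebra $R$. By Lemma~\ref{lma:finite} it is a sum of half twists.
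\end{proof}

\begin{thm}\label{thm:intertwine}
If the operator algebras of an $H$-tower and an $H'$-tower are star-extendibly isomorphic, then the towers have an intertwining in which the entries of all signatures are sums of twists.
\end{thm}

\begin{proof}
We may assume that $\sA=\sA'$ and $\sC=\sC'$. Let $\mathcal Z$ consist of the elements of $\Gamma$ and the irreducible summands of all products $XY$ of half twists $X\in V(H,H')$ and $Y\in V(H',H)$. This set is finite. So for each $Z\in\mathcal Z$ there is a noncommutative polynomial $f_Z$, without constant term, whose value is $1$ on the entries of $Z$ and $0$ on the entries of every other member of $\mathcal Z$.

Suppose that the signature of $\chi:A_m\to A_l$ involves only members of $\mathcal Z$. The multiplicities of $Z$ are then determined by the ranks, in the summands of $C_l$, of the projections
\[ f_Z\bigl((\chi(e_{ov})p_w^l\chi(e_{vo}))_{v,w}\bigr). \]
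Hence there is $\delta>0$, independent of $m$ and $l$, such that two such maps within distance $\delta$ on the unit ball of $C_m$ have the same signature. Take $\delta$ small enough to work also with $H$ and $H'$ exchanged.

Using Lemma~\ref{lma:approx} in each direction alternately, choose $\phi_1,\psi_1,\phi_2,\dots$ so that the extension of each is within $\delta/2$ of the inclusion into $\sC$. The composition of two consecutive maps is then within $\delta$ of the given inclusion, and so has the same signature. By Lemma~\ref{lma:sig} we may replace $\psi_1,\phi_2,\dots$ in turn by inner conjugates to obtain an intertwining.

Let $X$ be a half twist occurring in $\phi_k$. Since $\psi_k$ is injective, $X$ is followed by some half twist $Y$ occurring in $\psi_k$, and $XY$ is rigid. By \eqref{eq:mult}, $X=g\ol Y$ for some $g\in\Gamma$. So $\ol XX=Y\ol Y$ is rigid, and $X$ is a twist. The same argument applies to the maps $\psi_k$.
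\end{proof}

\section{Invariants and classification}

Let $(A_k)$ be an $H$-tower in which $A_k$ has $r_k$ summands. The signatures of the inclusions are matrices $\alpha_k$ over $\bZ_+\Gamma$, which act on row vectors from the right.

\begin{defn}
The \textsl{module} of the tower is the ordered left $\bZ\Gamma$-module
\[ G=\varinjlim\bigl((\bZ\Gamma)^{r_k},\alpha_k\bigr). \]
The \textsl{scaled module} is $G$ together with the usual scale of
\[ K_0\sA=K_0\sD=\bZ[H]\otimes_{\bZ\Gamma}G. \]
An isomorphism of scaled modules is an order isomorphism $\gamma$ of modules such that $1\otimes\gamma$ maps scale onto scale.
\end{defn}

By a \textsl{formal intertwining} of two sequences of signature matrices we mean matrices $F_k$ over $V(H,H')$ and $F_k'$ over $V(H',H)$ such that, after telescoping, the two sequences are $(F_kF_k')$ and $(F_k'F_{k+1})$. Formal intertwinings are isomorphisms of inductive systems. So they can be composed, and they induce isomorphisms of the limit $K_0$ groups functorially. The next lemma is Elliott's familiar argument; compare~\cite{PowGro,PowAFA}.

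\begin{lma}\label{lma:lift}
\begin{enumerate}
\item Every order isomorphism between the limit modules of two sequences of matrices over $\bZ_+\Gamma$ is induced by a formal intertwining with rigid entries.
\item If a formal intertwining of two towers preserves the scales of $K_0$, then the towers have an intertwining. It can be chosen rigid if the formal one is rigid.
\end{enumerate}
In particular, two $H$-towers have a rigid intertwining if and only if their scaled modules are isomorphic.
\end{lma}

\begin{proof}
A positive module map from $(\bZ\Gamma)^r$ to a limit module factors through a finite stage by a matrix over $\bZ_+\Gamma$, and any two factorisations agree at a later stage. Applying this alternately to the isomorphism and its inverse proves (1).

For (2), the image of the class of the unit under $F_1$ lies in the scale of $K_0\sA'$. So the product of $F_1$ with sufficiently many connecting matrices satisfies the size condition of Lemma~\ref{lma:sig}, and is the signature of a homomorphism $\phi_1$. Starting from the stage so reached, construct $\psi_1$ in the same way, then $\phi_2$, and so on. Consecutive compositions have the signatures of the inclusions, and successive inner conjugations make them equal to the inclusions.
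\end{proof}

We now describe the effect of a twist on the invariant.

\begin{defn}
Let $X$ be a twist, with $d$ and $Q$ as in Lemma~\ref{lma:twist}. An \textsl{$X$-module} is an ordered $\bZ Q$-module, possibly zero, of the form
\[ W=\varinjlim\bigl((\bZ Q)^{r_k},\,d\,w_k\bigr), \]
where the $w_k$ are matrices over $\bZ_+Q$.
\end{defn}

Both $N$ and $N'$ act on $W$ through $Q$. So there are induced ordered modules $\Ind_N^\Gamma W=\bZ\Gamma\otimes_{\bZ N}W$ and $\Ind_{N'}^{\Gamma'}W$. Lemma~\ref{lma:twist}(3) identifies their $K_0$ groups:
\begin{equation}\label{eq:K0}
\begin{split}
\bZ[H]\otimes_{\bZ\Gamma}\Ind_N^\Gamma W&=\bZ[H/L]\otimes_{\bZ Q}W\\
&=\bZ[H'/L']\otimes_{\bZ Q}W=\bZ[H']\otimes_{\bZ\Gamma'}\Ind_{N'}^{\Gamma'}W.
\end{split}
\end{equation}

Choose one twist from each double coset $\Gamma X\Gamma'$ of twists from $H$ to $H'$, and call the resulting set $\sX$. It is finite, possibly empty, and the proof of Lemma~\ref{lma:finite} shows how to list it. The general classification can now be stated.

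\begin{thm}\label{thm:main}
Let $H$ and $H'$ be any finite connected partially ordered sets. For an $H$-tower and an $H'$-tower, with modules $G$ and $G'$, the following are equivalent.
\begin{enumerate}
\item The towers have an intertwining in which the entries of all signatures are sums of twists.
\item There is a star-extendible isomorphism $\sA_0\to\sA_0'$.
\item There is a star-extendible isomorphism $\sA\to\sA'$.
\item There are $X$-modules $W_X$, for $X\in\sX$, and isomorphisms of ordered modules
\[ G\cong\bigoplus_{X\in\sX}\Ind_{N_X}^{\Gamma}W_X,\qquad G'\cong\bigoplus_{X\in\sX}\Ind_{N'_X}^{\Gamma'}W_X, \]
such that the isomorphism $K_0\sA\to K_0\sA'$ given by \eqref{eq:K0} maps scale onto scale.
\end{enumerate}
\end{thm}

\begin{proof}
It is immediate that (1) implies (2) and that (2) implies (3). Theorem~\ref{thm:intertwine} shows that (3) implies (1).

To deal with (4), we first examine a model. Fix a twist $X$ and an $X$-module $W$, with matrices $w_k$. For $c\in Q$, the classes $cX=Xc$ and $c\ol X=\ol Xc$ are well defined by taking representatives in $N$ or $N'$. The matrices
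\begin{equation}\label{eq:model}
F_k=w_{2k-1}X,\qquad F_k'=w_{2k}\ol X
\end{equation}
formally intertwine the sequences $(w_{2k-1}w_{2k}\Sigma_L)$ and $(w_{2k}w_{2k+1}\Sigma_{L'})$.

The quotient map $\bZ\Gamma\to\bZ[\Gamma/L]=\bZ\Gamma\otimes_{\bZ N}\bZ Q$ converts the first sequence into $(d^2w_{2k-1}w_{2k})$. It maps positive cone onto positive cone, and its kernel is annihilated by the next connecting matrix. So the first sequence has limit module $\Ind_N^\Gamma W$. Likewise the second has limit module $\Ind_{N'}^{\Gamma'}W$. The ranks in each row of $X$ have sum $d$. Hence, by Lemma~\ref{lma:twist}(3), the $K_0$ maps of $F_k$ and $F_k'$ become $dw_{2k-1}$ and $dw_{2k}$ on passing to orbits. So the isomorphism of $K_0$ groups induced by \eqref{eq:model} is \eqref{eq:K0}.

Suppose that (4) holds. Compose the direct sum of the models for the $W_X$ with the formal intertwinings given by Lemma~\ref{lma:lift}(1). The result is a formal intertwining of the towers which preserves the scales. Lemma~\ref{lma:lift}(2) now gives (2).

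Suppose that (1) holds. Form the Bratteli diagram of the intertwining. It has a node for each summand of $A_{m_1},A'_{l_1},A_{m_2},\dots$, and an edge $e$ for each twist occurring in a signature. Let $X_e\in V(H,H')$ be this twist if $e$ leaves an $H$-node, and its conjugate if $e$ leaves an $H'$-node. The product of the twists on consecutive edges $e,f$ is rigid. So \eqref{eq:mult} gives $\Gamma X_e=\Gamma X_f$ if they meet at an $H'$-node, and $X_e\Gamma'=X_f\Gamma'$ if they meet at an $H$-node.

Every node has an outgoing edge. Discard the nodes which have no incoming edge in this diagram. This changes neither the limit modules nor the induced $K_0$ isomorphism, since each level is mapped into the part of the next level which is kept. At a remaining $H$-node all the $X_e$ lie in one right $\Gamma'$-orbit, and at a remaining $H'$-node they lie in one left $\Gamma$-orbit. So the diagram is a disjoint union of parts, indexed by the double cosets.

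Consider the part belonging to $X\in\sX$. Relabelling the blocks of an $H$-node by an automorphism multiplies the $X_e$ at that node on the left by an element of $\Gamma$. This does not affect the orbits at the $H'$-nodes, and it is only a change of basis in the presentation of $G$. We may therefore arrange that the orbit at each $H$-node is $X\Gamma'$ and, in the same way, that the orbit at each $H'$-node is $\Gamma X$. Every $X_e$ then lies in $\Gamma X\cap X\Gamma'=QX$, so this part has the form \eqref{eq:model}. An intertwining preserves the scales, and (4) follows.
\end{proof}

For many digraphs the scaled module is itself the complete invariant. The case $n=2$ below includes the even $4$-cycle systems.

\begin{cor}\label{cor:rigid}
Suppose that $H=D_{2n}$ with $n\ge2$, or that $\Gamma$ has no subgroup $\bZ_p\times\bZ_p$ with $p$ prime. For two $H$-towers, the conditions of Theorem~\ref{thm:main} hold if and only if the scaled modules are isomorphic, and so if and only if there is a rigid intertwining.
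\end{cor}

\begin{proof}
If $\Gamma$ has no subgroup $\bZ_p\times\bZ_p$, then every twist has dimension one by Lemma~\ref{lma:twist}(4). So the intertwining in (1) is rigid. The same holds for $D_{2n}$ with $n\ge3$. Indeed, a noncyclic abelian subgroup of the dihedral group $\Gamma$ consists of the identity, a half turn and two reflections, and its nontrivial elements fix only four vertices between them.

Let $H=D_4$, and take the identity as the representative of its double coset. A twist with $d>1$ has $L=L'=\Gamma$, as $|\Gamma|=4$. Both induced modules are then $W$ with the trivial action. The two $L$-orbits are the minimal and the maximal vertices. If $u<v$ and $X_{ui}\ne0$, then $X_{ui}X_{vj}\ne0$ for some $j$, and so $i<j$. Thus the bijection of orbits is the identity. It follows that (4) provides an isomorphism of scaled modules, and Lemma~\ref{lma:lift} applies.
\end{proof}

\section{Algebraic isomorphisms of cycle limits}

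In this section $H=H'=D_{2n}$ with $n\ge2$. We shall recover the scaled module without using the involution. The group $\Gamma$ acts simply transitively on the edges $u<v$. Fix an edge $u_0<v_0$, and let $s$ and $t$ be the reflections fixing $u_0$ and $v_0$ respectively. They generate $\Gamma$.

Write $A_k=D_k^-\oplus D_k^+\oplus M_k$, where $D_k^-$ and $D_k^+$ consist of the diagonal blocks at the minimal and maximal vertices, and $M_k$ consists of the edge blocks. In the limit, $\sA=\sD^-\oplus\sD^+\oplus M$. The inner product $E(a^*b)$ makes $M$ a right Hilbert $\sD^+$-module, and
\[ \|E(a^*a)\|\le\|a\|^2\le n\|E(a^*a)\|. \]
Let $\sK$ be its algebra of compact operators. This is the closed union of the algebras $\sK_k$ spanned by the operators $\theta_{a,b}:m\mapsto aE(b^*m)$ with $a,b\in M_k$. For each summand of $A_k$ and each maximal vertex $v$, with neighbours $u$ and $u'$, the algebra $\sK_k$ has a summand $B(p_u\sH\oplus p_{u'}\sH)$.

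Let $\sB_k$ be the block diagonal part of $\sK_k$. It is spanned by the $\theta_{a,b}$ with $a,b$ in the same edge block, and it has a summand $B(p_u\sH)$ for each edge block $(u,v)$. Suppose that $a=\sum a_j$ and $b=\sum b_j$ are the decompositions given by the multiplicity one summands of $A_k\subseteq A_l$. The summands have orthogonal supports in $D_l$, so $\theta_{a,b}=\sum\theta_{a_j,b_j}$. Hence $\sB_k\subseteq\sB_l$. If $\sB$ is the closed union, then labelling the edge $(u_0g,v_0g)$ by $g$ identifies the ordered groups
\[ K_0\sB=G. \]

Let $e$ be a minimal projection of $D_k^-$, and let $a,b$ be partial isometries with final projection $e$ in the two edge blocks at its vertex. Then $\theta_{a,a}+\theta_{b,b}$ is left multiplication by $e$ on $M_k$. By rigidity the same is true on each $M_l$ with $l\ge k$, and so on $M$. Thus $D_k^-\subseteq\sB_k$, the unit of $\sK_k$ is left multiplication by $1_k$, and $1_kM=M_k\sD$.

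Choose a central symmetry $z_k$ of $\sB_k$ which has opposite signs on the two edges at each minimal vertex. Then $\sB_k=D_k^-\oplus D_k^-z_k$. By rigidity, for $l\ge k$,
\begin{equation}\label{eq:z}
z_k=cz_l\quad\text{for some self-adjoint }c\in D_l^-\text{ with }c^2=1_k \text{ in }\sK.
\end{equation}
So there is an automorphism $\beta$ of $\sB$ with fixed algebra $\sD^-$ and with $\beta(z_k)=-z_k$. It exchanges the two edges at each minimal vertex, and so it induces $s$ on $G$.

If $f\in\sB$ is an idempotent of class $x\in G$, then $f\sB$, $fM$ and $f\sK$ are finitely generated projective right modules over $\sD^-$, $\sD^+$ and $\sB$ respectively. With $\iota:K_0\sD^-\to K_0\sB$ induced by inclusion, we have
\begin{equation}\label{eq:classes}
[f\sB]=u_0\otimes x,\quad[fM]=v_0\otimes x,\quad[f\sK]=(1+t)x,\quad\iota(u_0\otimes x)=(1+s)x.
\end{equation}
It suffices to check this for $f=\theta_{a,a}$, where $a$ is a rank one partial isometry in an edge block $(u,v)$ of $A_k$. In that case $aa^*=f+\beta(f)$, and $1+\beta$ maps $f\sB=f\sD^-$ isomorphically onto $aa^*\sD^-$. Next, $fM=a\sD^+\cong a^*a\sD^+$. Finally, $f\sK=f\sB\oplus\theta_{a,b}\sB\cong f\sB\oplus\theta_{b,b}\sB$, where $b$ lies in the other edge block at $v$ and $b^*b=a^*a$.

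\begin{lma}\label{lma:identify}
An algebra isomorphism $\Phi:\sA\to\sA'$ induces bicontinuous isomorphisms $\sD^\pm\to\sD'^\pm$, $M\to M'$ and $\sK\to\sK'$ which respect all the products and module actions.
\end{lma}

\begin{proof}
Since $M^2=0$ and $\sA/M=\sD$, the Jacobson radical of $\sA$ is $M$. So $\Phi(M)=M'$, and $\Phi$ induces an isomorphism $\alpha:\sD\to\sD'$ over which $\Phi|_M$ is a bimodule map. The ideals $\sD^\pm$ are the two annihilators of $M$ in $\sD$, so they are preserved. An isomorphism of semisimple Banach algebras is continuous~\cite{Johnson}, so $\alpha$ is continuous.

The closed submodule $1_kM=M_k\sD$ is finitely generated, so $\Phi$ is bounded on it by the open mapping theorem. If $m_j\to0$ and $\Phi(m_j)\to\Phi(m)$, it follows that $1_km=0$ for all $k$, whence $m=0$. By the closed graph theorem, $\Phi|_M$ is bounded. Finally, $\sK$ is the closed span of the operators $Tc$, where $c\in\sD^-$ and $T$ is a bounded right module map on $M$, because $T\theta_{a,b}=\theta_{Ta,b}$. So conjugation by $\Phi|_M$ carries $\sK$ onto $\sK'$.
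\end{proof}

In the next two lemmas we suppose that $\Phi$ is given, and use it to identify $\sD$, $M$, $\sK$ with $\sD'$, $M'$, $\sK'$. The two involutions need not agree.

\begin{lma}\label{lma:long}
If $n\ge3$, then $\sB=\sB'$.
\end{lma}

\begin{proof}
The formula $\mu(\theta_{a,b})=ab^*$ defines a $\sD$-bimodule map $\mu:\sK\to\sC$. It is bounded, since on $\sK_k$ it is a sum of $n$ $*$-homomorphisms, one for each maximal vertex. We claim that
\begin{equation}\label{eq:dist}
\dist(x,\sB)\le\sup\{\|(1-\Pi)(\mu(x)m)\|:m\in M,\ \|m\|\le1\}\qquad(x\in\sK).
\end{equation}
By continuity we may take $x\in\sK_k$. Let $b$ be an off-diagonal block of $x$ of largest norm, say the $(u,u')$ block in a summand at $v$. Then $\dist(x,\sB)\le\|b\|$. As $n\ge3$, the vertex $v$ is the only common neighbour of $u$ and $u'$. So $b$ is also the $(u,u')$ block of $\mu(x)$, and the other neighbour $v'$ of $u'$ satisfies $u\not\le v'$. Choose a contraction $m$ in the block $(u',v')$ with $\|bm\|=\|b\|$. The $(u,v')$ block of $(1-\Pi)(\mu(x)m)$ is $bm$, which proves \eqref{eq:dist}.

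Let $\mu':\sK\to\sC'$ be the corresponding map for the second tower. For $m\in M_k$ put
\[ \rho(m)=\mu'(z_k)\cdot(z_km), \]
where the product is taken in $\sC'$. Since $z_k$ commutes with $D_k$, this is a $D_k$-bimodule map. By \eqref{eq:z} it is independent of $k$, and its norm is bounded independently of $k$. So it extends to a bounded $\sD$-bimodule map $\rho:M\to\sC'$. By \eqref{eq:EPi}, $\Pi'(\rho(m))=\rho(\Pi'(m))=\rho(m)$, so $\rho(M)\subseteq\sA'$. As $z_kM_k=M_k$, we obtain
\[ \mu'(z_k)M=\mu'(z_k)M_k\sD\subseteq\sA'. \]
Now \eqref{eq:dist}, for the second tower, gives $z_k\in\sB'$. Hence $\sB\subseteq\sB'$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{lma}\label{lma:short}
If $n=2$, then there is a bounded idempotent $y$ on $M$ which commutes with $\sB$ and $\sB'$, and is such that $y\sD^-\subseteq\sD^-$, $(1-y)\sB=(1-y)\sB'$, and $\Gamma$ acts trivially on $K_0(y\sB)$ and $K_0(y\sB')$.
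\end{lma}

\begin{proof}
The pointwise limit $\tau=\lim\Ad(1-2p_{u_0}^k)$ is an automorphism of $\sK$ which changes the sign of the off-diagonal blocks. Its fixed algebra is $\sB$. The corresponding automorphism $\tau'$ is bounded and fixes $\sD^-$, so it commutes with $\tau$ and preserves $\sB$.

Put $\omega_k=z_k\tau'(z_k)\in\sB$. This commutes with $D_k^-$, and $\omega_k=1_k\omega_l$ for $l\ge k$ by \eqref{eq:z}. So the bounded sequence $(\omega_k)$ converges strongly to an operator $\omega$ which commutes with $\sD^-$ and satisfies $\omega1_k=\omega_k$. With $c$ as in \eqref{eq:z},
\begin{equation}\label{eq:comm}
[\omega,z_k]=c\,[\omega1_k,z_l]\to0\quad\text{as }l\to\infty,
\end{equation}
since $z_l$ is central in $\sB_l$. Thus $\omega$ commutes with $\sB$. From $\tau'(z_k)=\omega z_k$ we get $\omega^2=1$, and also $\tau'(x)=\omega x$ whenever $\beta(x)=-x$.

Apply this to $x=(\omega_k-\beta(\omega_k))/2$. We find that $\tau'(x)=\omega x=x^2$. Now $x^2$ lies in $\sD^-$ and so is fixed by $\tau'$. Hence $x=x^2$, and applying $\beta$ gives $x=0$. So $\omega_k\in\sD^-$. Thus the idempotent $y=(1-\omega)/2$ multiplies $\sD^-$ into itself, and
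\[ \tau'=\mathrm{id}\ \text{ on }(1-y)\sB,\qquad\tau'=\beta\ \text{ on }y\sB. \]
The argument \eqref{eq:comm}, for the second tower, shows that $y$ also commutes with $\sB'$.

Define $y'$ symmetrically. It commutes with $y$. The element $y(1-y')z_k'$ is fixed by $\tau$, so it lies in $y\sB$. It is fixed by $\tau'$, hence by $\beta$, and so it lies in $\sD^-$. But $\beta'$ changes its sign, so it is zero. Thus $y(1-y')=0$, and $y=y'$ by symmetry. It follows that $(1-y)\sB=(1-y)\sB'$.

On $y\sB$, the automorphism $\beta=\tau'$ is a pointwise limit of conjugations by invertible elements of the unitisation of $\sB$. So $s$ acts trivially on $K_0(y\sB)$. Every idempotent of $y\sD^-$ is equivalent to an idempotent $e$ in some $D_k'\cap y\sD^-$. The element $b=ez_k'$ satisfies $b^2=e$ and $\tau(b)=-b$. Hence
\[ e\sK=e\sB\oplus b\sB\cong e\sB\oplus e\sB, \]
and $t$ fixes $\iota[e]$ by \eqref{eq:classes}. These classes generate $(1+s)K_0(y\sB)=2K_0(y\sB)$. Since $G$ is torsion free, $t$ acts trivially on $K_0(y\sB)$. The same applies to $y\sB'$.
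\end{proof}

\begin{thm}\label{thm:cycle}
Let $n\ge2$. For two towers of direct sums of $2n$-cycle algebras with rigid inclusions, the following are equivalent.
\begin{enumerate}
\item The towers have a rigid intertwining.
\item $\sA_0$ and $\sA_0'$ are isomorphic as complex algebras.
\item $\sA$ and $\sA'$ are isomorphic as complex algebras.
\item The scaled modules $G$ and $G'$ are isomorphic.
\end{enumerate}
In particular, algebraically isomorphic limits are star-extendibly isomorphic.
\end{thm}

\begin{proof}
Conditions (1) and (4) are equivalent by Lemma~\ref{lma:lift}, and (1) implies (2) and (3).

Assume (3), and make the identifications of Lemma~\ref{lma:identify}. These preserve the scale of $K_0\sD$, which consists of the classes of idempotents in $\sD$. So it suffices to find an order isomorphism of modules $G\to G'$ which respects the maps $x\mapsto u_0\otimes x$ and $x\mapsto v_0\otimes x$ into $K_0\sD$.

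Take $y$ from Lemma~\ref{lma:short} if $n=2$. If $n\ge3$, then $y=0$ has the same properties, by Lemma~\ref{lma:long}. Write $G=G_0\oplus G_1$, where $G_0=K_0((1-y)\sB)$ and $G_1=K_0(y\sB)$, and decompose $G'$ similarly. As $\Gamma$ fixes $G_1$, it preserves the complementary order ideal $G_0$.

We have $G_0=G_0'$ as ordered groups. Let $f\in(1-y)\sB$ be an idempotent. Then $[f\sK]\in G_0$, so $f\sK y=0$ and $f\sK$ is a module over $(1-y)\sB=(1-y)\sB'$. Also $f\sB=f\sB'$. So the left hand sides in \eqref{eq:classes} are the same for the two towers. Hence the identity map $G_0\to G_0'$ respects $s$, $t$ and both maps into $K_0\sD$.

The map $x\mapsto u_0\otimes x$ has kernel $(1-s)G\subseteq G_0$, and it takes the positive cone of $G$ onto that of $K_0\sD^-$. So it restricts to an order isomorphism $G_1\to K_0(y\sD^-)$. The same is true for $G_1'$. This gives an order isomorphism $\gamma:G_1\to G_1'$ of trivial modules with $u_0\otimes\gamma(x)=u_0\otimes x$. If $e\in y\sD^-$ is an idempotent of class $u_0\otimes x$, with $x\in G_1$, then \eqref{eq:classes} gives
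\[ 2\,v_0\otimes x=[eM]=2\,v_0\otimes\gamma(x). \]
Such $x$ generate $G_1$, and $K_0\sD$ is torsion free. Thus $\mathrm{id}\oplus\gamma$ is the isomorphism required for (4).

The proof that (2) implies (4) is the same, with unions in place of closed unions. All the limits used are then eventually constant on each element, and no continuity is needed.
\end{proof}

The invariants of~\cite{DP99} can be read off from the scaled module. We have $H_1\sA=\bZ\otimes_{\bZ\Gamma}G$, where reflections act on $\bZ$ by $-1$. The joint scale consists of the pairs $((u_0+v_0)\otimes x,\,1\otimes x)$ for which $x\in G$ is positive and nonzero and $(\sum_vv)\otimes x$ lies in the scale. So these too are invariants of algebraic isomorphism for limits of $2n$-cycle algebras.

\section{Two examples}

We finish by showing that Corollary~\ref{cor:rigid} fails for general digraphs. For a subgroup $S$ of $\Gamma$, let $\sA(H,S)$ be the limit of the unital tower $A_k=A(H)\otimes M_{|S|^k}(\bC)$ in which each inclusion has signature $\Sigma_S$. Here $A(H)$ is the $H$-algebra whose projections $p_v$ have rank one.

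Let $X$ be a twist, let $L\subseteq S\subseteq N$, and let $S'$ be the corresponding subgroup of $N'$. The classes $F=d\,\Sigma_{S/L}X$ and $F'=d\,\Sigma_{S/L}\ol X$ have dimension $|S|$, and
\[ FF'=|S|\Sigma_S=\Sigma_S^2,\qquad F'F=\Sigma_{S'}^2. \]
By Lemma~\ref{lma:sig} they give an intertwining $A_1\to A_2'\to A_3\to\cdots$. So $\sA(H,S)$ and $\sA(H',S')$ are star-extendibly isomorphic, as are the locally finite algebras.

To recognise twists, note that by \eqref{eq:mult} an irreducible quantum isomorphism of dimension $d$ is a twist if it is fixed by $d^2$ automorphisms on each side. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices.

\begin{example}\label{ex:star}
Let $H=H'$ consist of a vertex $o$ lying below six incomparable vertices $(j,\epsilon)$, where $1\le j\le3$ and $\epsilon=\pm1$. We view these six as the vertices of an octahedron. Then $\Gamma$ is the symmetric group on six letters. Put
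\[ X_{oo}=1,\qquad X_{(j,\epsilon),(j,\epsilon')}=\tfrac12(1+\epsilon\epsilon'\sigma_j), \]
with all other entries zero. This is an irreducible quantum isomorphism. Conjugation by the Pauli matrices shows that it is a twist, and that $L=L'$ is the group of even sign changes.

Let $S$ be the rotation group of the octahedron. For a rotation $g:(j,\epsilon)\mapsto(j\pi,\eta_j\epsilon)$, there is a unitary which conjugates each $\sigma_j$ to $\eta_j\sigma_{j\pi}$. So $gX=Xg'$, where $g':(j,\epsilon)\mapsto(j\pi,\epsilon)$. Thus $L\subseteq S\subseteq N$, and $S'$ consists of even permutations of the six vertices. Since $S$ contains a cycle of length four, $S$ and $S'$ are not conjugate.

The two modules are $\bZ[\frac16][\Gamma/S]$ and $\bZ[\frac16][\Gamma/S']$, with the coordinatewise order. Their minimal nonzero order ideals form the $\Gamma$-sets $\Gamma/S$ and $\Gamma/S'$, so the modules are not isomorphic and there is no rigid intertwining. Nor is there a regular one. Indeed, each order preserving map occurring in it would be a factor of an automorphism of $H$, and so would be an automorphism. Thus the two limits are star-extendibly isomorphic, but their towers are not regularly isomorphic.
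\end{example}

\begin{example}\label{ex:square}
Attach an operator $Z_c$ to each cell $c$ of a $3\times3$ array, as in the Mermin--Peres magic square:
\[ \begin{matrix}
\sigma_1\otimes1&1\otimes\sigma_1&\sigma_1\otimes\sigma_1\\
1\otimes\sigma_3&\sigma_3\otimes1&\sigma_3\otimes\sigma_3\\
\sigma_1\otimes\sigma_3&\sigma_3\otimes\sigma_1&\sigma_2\otimes\sigma_2.
\end{matrix} \]
Call the rows and columns lines. The operators on a line $\ell$ commute. Their product $b(\ell)$ is $-1$ for the last column and $1$ for the other lines.

Define a connected partially ordered set $H'$ with $51$ vertices as follows. The minimal vertices are the pairs $(c,\epsilon)$, with $\epsilon=\pm1$. For each cell there is a maximal vertex $c$ above $(c,1)$ and $(c,-1)$. For each line $\ell$ and each $f:\ell\to\{\pm1\}$ with product $b(\ell)$, there is a maximal vertex $(\ell,f)$ above the three vertices $(c,f(c))$. Define $H$ in the same way, with $1$ in place of $b(\ell)$.

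In $H$, the set of vertices $(c,1)$ contains exactly one predecessor of each vertex having two predecessors, and it contains all the predecessors of six vertices having three. Such a set in $H'$ would assign signs to the cells with product $b(\ell)$ on every line. Multiplying over all lines would give $1=-1$. So $H$ and $H'$ are not isomorphic.

Put $X_{cc}=1$ and
\[ X_{(c,\epsilon),(c,\epsilon')}=\tfrac12(1+\epsilon\epsilon'Z_c),\qquad
X_{(\ell,f),(\ell,f')}=\prod_{c\in\ell}\tfrac12\bigl(1+f(c)f'(c)Z_c\bigr), \]
with all other entries zero. The entries are joint spectral projections, and all row and column sums are $1$. If $c\in\ell$ and exactly one of $f(c)=\epsilon$ and $f'(c)=\epsilon'$ holds, then the two displayed projections are orthogonal. So $X$ is a quantum isomorphism. It is irreducible, since the $Z_c$ generate $M_4(\bC)$.

Conjugation by the sixteen tensor products of $1,\sigma_1,\sigma_2,\sigma_3$ multiplies the $Z_c$ by sixteen distinct sign patterns, each with product $1$ on every line. Multiplication by such a pattern is an automorphism of both $H$ and $H'$, and it fixes the class of $X$ on either side. So $X$ is a twist, and $\sA(H,L)$ and $\sA(H',L')$ are star-extendibly isomorphic.

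The Gelfand space of the diagonal masa of $\sA(H,L)$ consists of the sequences $(v,g_1,g_2,\dots)$ with $v\in H$ and $g_k\in L$. In the spectrum, this point is related to $(w,h_1,h_2,\dots)$ if and only if, for some $k$,
\[ vg_1\cdots g_k\le wh_1\cdots h_k\quad\text{and}\quad g_l=h_l\text{ for all }l>k. \]
So each connected component of the relation becomes a copy of $H$ when mutually related points are identified. For $\sA(H',L')$ it becomes a copy of $H'$. The two spectra are therefore not isomorphic, even as binary relations without topology.

The spectrum is an invariant of the pair formed by a limit algebra and a standard regular masa; see~\cite[Section~4]{HP}. Hence $\sA(H,L)$ has two standard regular masas which are not conjugate by any star-extendible automorphism. The same is true of its locally finite algebra.
\end{example}

\end{document}
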